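\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}

\title{A discrete-time proof of weak convergence rates\\
for Euler-type approximations of semilinear\\
stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jentzen \& Kurniawan [arXiv:1501.03539] proved that the linear-implicit Euler scheme converges weakly at essentially twice its strong rate for parabolic semilinear stochastic evolution equations (SEEs) with nonlinear diffusion coefficients. This article gives a short self-contained proof of their theorem in its full generality, with four derivatives of the data in place of five. The schemes with step sizes $h$ and $2h$ are written as two Volterra recursions on one grid, and one kernel is exchanged for the other, one time step at a time. The derivative bounds needed for this exchange follow from Taylor's formula and Gronwall's inequality. The only tool from stochastic calculus is a moment bound for stochastic integrals. No It\^o formula, Malliavin calculus, continuous-time Kolmogorov equation, or mollification is used.
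\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This article concerns the weak error of time discretizations of parabolic SEEs with multiplicative noise. Debussche~\cite{Debussche} obtained the essentially sharp rate for the linear-implicit Euler scheme under a condition which, roughly speaking, forces the diffusion coefficient to be affine. The condition was removed by Conus et al.~\cite{CJK} for spectral Galerkin approximations and by Jentzen \& Kurniawan~\cite{JK} for Euler-type approximations. Our aim is a simpler proof of the latter result, whose setting is as follows. Let $H$ and $U$ be separable real Hilbert spaces, let $T\in(0,\infty)$, and let $W$ be a cylindrical $\Id_U$-Wiener process on a stochastic basis $(\Omega,\cF,\P,(\cF_t)_{t\in[0,T]})$. Let $A$ generate a strongly continuous analytic semigroup on $H$, with $\sup\operatorname{Re}(\operatorname{spectrum}(A))<0$, and let $H_r$, $r\in\R$, be the associated interpolation spaces, normed by $\|(-A)^r\,\cdot\,\|_H$. Let $\iota\in\R$, $\xi\in H_\iota$, $\gamma\in[0,\frac12]$, and let $F$ and $B$ satisfy
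\begin{equation}
F\in C_b^4(H_\iota,H_{\iota-\theta}),\qquad
B\in C_b^4\big(H_\iota,HS(U,H_{\iota-\theta/2})\big)
\qquad\text{for every }\theta>\gamma .
\end{equation}
Let $X$ be the mild solution of
\begin{equation}
\label{eq:SEE}
dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad X_0=\xi .
\end{equation}
For $N\in\N$ the linear-implicit Euler approximation is defined by $Y^N_0=\xi$ and
\begin{equation}
Y^N_{n+1}=\big(\Id-\tfrac TN A\big)^{-1}
\Big(Y^N_n+\tfrac TN F(Y^N_n)+\int_{nT/N}^{(n+1)T/N}B(Y^N_n)\,dW_s\Big),
\qquad 0\le n<N .
\end{equation}

\begin{theorem}
\label{thm:main}
In the above setting let $\varphi\in C^4_b(H_\iota,\R)$ and $\varepsilon\in(0,\infty)$. Then there is a $C\in\R$ such that, for all $N\in\N$,
\begin{equation}
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\le C\,N^{-(1-\gamma-\varepsilon)} .
\end{equation}
\end{theorem}

With $C^5_b$ in place of $C^4_b$, this is Theorem~1.1 in~\cite{JK}. The lower bounds in Section~9 of~\cite{JK} show that the exponent $1-\gamma$ cannot be raised. We deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:rate} below. That proposition also covers the exponential Euler scheme, and it gives the rate $1-\theta$, with no loss, if the hypotheses on $F$ and $B$ hold for one $\theta\in(0,\frac12)$. We do not treat the abstract evolution families of Section~8 in~\cite{JK}.

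The difficulty lies in the derivatives of the function $x\mapsto\E[\varphi(X_t)\mid X_0=x]$. Mean-square estimates allow these derivatives to act on directions in $H_{-\delta_1},\dots,H_{-\delta_j}$ only if $\delta_1+\dots+\delta_j<\frac12$ (see Andersson et al.~\cite{AHJK}), while the usual weak error analysis needs sums close to $1$. We know of two ways around this. The proof in~\cite{JK} inserts an auxiliary process and applies a mild It\^o formula inside the error terms produced by the Kolmogorov equation. It imports the regularity theory for that equation, and it mollifies the coefficients and the initial value. Br\'ehier \& Debussche~\cite{BD} instead prove the stronger derivative bounds, by Malliavin calculus and discrete two-sided stochastic integrals, for Nemytskii coefficients on an interval. (Such coefficients are in general not covered by Theorem~\ref{thm:main}.) Recent work on other classes of equations~\cite{CHLW,ZZC} also combines Kolmogorov equations with Malliavin calculus.

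The proof given here has three steps. Let $Z_k(x)=hF(x)+B(x)\Delta W_k$. On the grid of mesh $h$, both the scheme with step size $h$ and the scheme with step size $2h$ have the form
\[
V_n=g_n+\sum_{k<n}K_{n,k}Z_k(V_k).
\]
Only the input curve $g=(g_0,\dots,g_N)$ and the kernel $K$ differ, and the relative difference of the two kernels is $O(1/(n-k))$. Let $u_k(g)$ be the expectation of $\varphi(V_N)$ when the recursion is started at step $k$ from the curve $g$.
\begin{enumerate}[1.]
\item Gronwall's inequality bounds four derivatives of $u_k$, subject to the restriction $\sum\delta_i<\frac12$ (Lemma~\ref{lem:apriori}).
\item The difference $u_k-u_{k+1}$ depends only on $g_k,\dots,g_N$. Since $\Delta W_k$ is centred, Taylor's formula and Step~1 show that this difference is essentially of order $h$, together with two derivatives. Summing over $k$ gives bounds for $u_k'$ and $u_k''$ of $\ell^1$ type in time, in which the restriction has disappeared (Proposition~\ref{prop:improved}).
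\item With these bounds, one kernel can be exchanged for the other at a total cost of essentially $h^{1-\gamma}$ (Proposition~\ref{prop:perturbation}). Summing over dyadic step sizes gives the theorem.
\end{enumerate}

Several of the ideas involved are known. The exchange in Step~3 is the method of Lindeberg~\cite{Lindeberg}, which is standard in weak error analysis (see Talay \& Tubaro~\cite{TT}). Taking a whole curve as the state of a Volterra equation is an idea of Viens \& Zhang~\cite{VZ}, among others. It has been used for weak errors in rough volatility models by Bonesini et al.~\cite{BJP} and for comparing kernels by Bossy et al.~\cite{BMM}. Dai et al.~\cite{DYJ}, following Bras \& Fukasawa, combine it with a telescoping sum for nonsingular kernels. Step~1 is a discrete version of the estimates in~\cite{AHJK}. The double sum produced by Steps~2 and~3 corresponds to the two nested expansions in~\cite{CJK,JK}. These papers are also the source of the idea of lowering an exponent to below $\frac12$ at a small cost in the rate. In discrete time this needs only the inequality $j^{-\theta}\le j^{-\vartheta}$ for $j\in\N$ and $\vartheta\le\theta$. The contribution of this article is Step~2, which yields bounds of the kind proved in~\cite{BD} by an elementary argument, and the reduction of the whole proof to finite recursions. No result from the papers cited so far is used in the proofs.

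\subsection{An example}

Let $H=U=L^2((0,1);\R)$, let $A$ be the Dirichlet Laplacian, let $F\in C^4_b(H,H)$, and let $B(x)$ be multiplication by $\Sigma(x)$, where $\Sigma\in C^4_b(H,H)$. The normalized eigenfunctions of $A$ are bounded by $\sqrt2$. Hence multiplication by $v\in H$ has squared norm at most $2\|v\|_H^2\sum_{n\ge1}(\pi n)^{-2\theta}$ in $HS(U,H_{-\theta/2})$. Theorem~\ref{thm:main} thus applies with $\iota=0$ and $\gamma=\frac12$ and gives the rate $\frac12-\varepsilon$. The case $F=0$, $\Sigma(x)=x$ is the parabolic Anderson model.

\subsection{Notation}

We write $L(E_1,E_2)$ and $HS(E_1,E_2)$ for the spaces of bounded and of Hilbert--Schmidt operators. The space $C^k_b(E_1,E_2)$ consists of the $k$ times continuously Fr\'echet differentiable maps $f$ for which $\|f(0)\|+\sum_{j=1}^k\sup_x\|f^{(j)}(x)\|$ is finite. Such maps may grow linearly. The symbol $\|\cdot\|_{L^p}$ denotes the $L^p(\P)$-norm of a random variable. The underlying space is $H$ for states, $H_{-\theta}$ for drift terms, and $HS(U,H_{-\theta/2})$ for diffusion terms.

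The letter $C$ denotes constants which may change from line to line. They may depend on $A$, $T$, $\|\xi\|_H$, bounds for the $C^4_b$-norms of $F$, $B$, $\varphi$, the exponents involved, and the constant $c$ introduced below. They do not depend on $N$, $h$, $U$, time indices, or curves.

\subsection{General setting}
\label{sec:setting}

From now on $H$, $U$, $T$, $W$, $A$, and $(H_r)_{r\in\R}$ are as above, and we fix $\xi\in H$, $\theta\in(0,1)$, $\vartheta\in(0,\frac12)\cap(0,\theta]$, and
\begin{equation}
F\in C^4_b(H,H_{-\theta}),\qquad B\in C^4_b\big(H,HS(U,H_{-\theta/2})\big),\qquad \varphi\in C^4_b(H,\R).
\end{equation}
By Banach's fixed point theorem, \eqref{eq:SEE} has a predictable mild solution $X$ with $\sup_{t\le T}\|X_t\|_{L^2}<\infty$, unique up to modification.

We use three textbook facts. First (Pazy~\cite[Section~2.6]{Pazy}), for every $q\ge0$,
\begin{equation}
\label{eq:smoothing}
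\|(-A)^qe^{tA}\|_{L(H)}\le C\,t^{-q},\qquad t>0 .
\end{equation}
Second (Da Prato \& Zabczyk~\cite[Lemma~7.7]{DZ}), for $p\ge2$, a separable Hilbert space $E$, and a predictable $HS(U,E)$-valued process $\Phi$,
\begin{equation}
\label{eq:BDG}
\Big\|\int_0^t\Phi_s\,dW_s\Big\|_{L^p(\P;E)}^2\le\frac{p(p-1)}2\int_0^t\|\Phi_s\|^2_{L^p(\P;HS(U,E))}\,ds .
\end{equation}
Third (Henry~\cite[Section~7.1]{Henry}), let $\alpha\in[0,1)$, $c,M\ge0$, $\tau\in(0,T]$, and let $f\colon(0,\tau]\to[0,\infty)$ be bounded and measurable. Then
\begin{equation}
\label{eq:gronwall}
f(t)\le Mt^{-\alpha}+c\int_0^t(t-s)^{-\theta}f(s)\,ds\ \text{ for all }t
\quad\Longrightarrow\quad f(t)\le CMt^{-\alpha}\ \text{ for all }t,
\end{equation}
where $C$ depends only on $\alpha$, $\theta$, $c$, and $T$.

\section{Kernel estimates and strong convergence for Euler-type approximations}

This section writes the schemes as Volterra equations and proves two classical facts about them. Lemma~\ref{lem:kernel} is the only place where the particular form of the scheme matters.

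\subsection{Setting}
\label{sec:setting_scheme}

Assume the setting in Section~\ref{sec:setting}. Let either $S_h=(\Id-hA)^{-1}$ for all $h>0$ or $S_h=e^{hA}$ for all $h>0$. For $N\in\N$ and $h=T/N$ let $Y^N_0=\xi$ and
\begin{equation}
\label{eq:scheme}
Y^N_{n+1}=S_h\Big(Y^N_n+hF(Y^N_n)+\int_{nh}^{(n+1)h}B(Y^N_n)\,dW_s\Big),\qquad 0\le n<N .
\end{equation}
For $s,t\in[0,T]$ let $K^h(t,s)=S_h^{\lfloor t/h\rfloor-\lfloor s/h\rfloor}$ if $\lfloor t/h\rfloor>\lfloor s/h\rfloor$, and $K^h(t,s)=0$ otherwise. Iterating \eqref{eq:scheme} shows that the step process $\cY^N_t=Y^N_{\lfloor t/h\rfloor}$ satisfies
\begin{equation}
\label{eq:volterra}
\cY^N_t=S_h^{\lfloor t/h\rfloor}\xi+\int_0^tK^h(t,s)F(\cY^N_s)\,ds+\int_0^tK^h(t,s)B(\cY^N_s)\,dW_s .
\end{equation}

\subsection{Kernel estimates}

The argument for the next lemma is of a standard type; cf.\ Fujita \& Mizutani~\cite{FM}.

\begin{lemma}[Distance of the kernel from the semigroup]
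\label{lem:kernel}
In the setting of Section~\ref{sec:setting_scheme} let $r\in[0,1)$ and $0\le s<t\le T$. Then
\begin{align}
\label{eq:kernel}
\|K^h(t,s)-e^{(t-s)A}\|_{L(H_{-r},H)}&\le C\,(t-s)^{-r}\min\{1,h/(t-s)\},\\
\label{eq:initial}
\|S_h^{\lfloor t/h\rfloor}-e^{tA}\|_{L(H)}&\le C\min\{1,h/t\}.
\end{align}
In particular, $\|K^h(t,s)\|_{L(H_{-r},H)}\le C(t-s)^{-r}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{eq:grid}
\|S_h^n\|_{L(H_{-r},H)}\le C(nh)^{-r}\quad(n\ge1),\qquad
\|S_h^n-e^{nhA}\|_{L(H_{-r},H)}\le Ch(nh)^{-1-r}\quad(n\ge2).
\end{equation}
For $S_h=e^{hA}$ this is \eqref{eq:smoothing}. For the resolvent, use the formula $(\Id-\sigma A)^{-n}=\frac1{\Gamma(n)}\int_0^\infty x^{n-1}e^{-x}e^{\sigma xA}\,dx$. Together with \eqref{eq:smoothing} it gives, for $\sigma>0$ and integers $n>q\ge0$,
\begin{equation}
\label{eq:resolvent}
\|(-A)^q(\Id-\sigma A)^{-n}\|_{L(H)}\le C\sigma^{-q}\,\Gamma(n-q)/\Gamma(n)\le C(n\sigma)^{-q}.
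\end{equation}
This proves the first bound in \eqref{eq:grid}. Differentiating $(\Id-\sigma A)^{-n}e^{n(h-\sigma)A}$ in $\sigma$ yields
\[
S_h^n-e^{nhA}=\int_0^hn\sigma A^2(\Id-\sigma A)^{-n-1}e^{n(h-\sigma)A}\,d\sigma .
\]
Apply $(-A)^r$. Let the power $(-A)^{2+r}$ act on the semigroup if $\sigma\le h/2$ and on the resolvent otherwise, which \eqref{eq:resolvent} permits because $n+1\ge3>2+r$. The integrand then has norm at most $Cn\sigma(nh)^{-2-r}$, and the second bound in \eqref{eq:grid} follows.

Now let $\tau=t-s$ and $n=\lfloor t/h\rfloor-\lfloor s/h\rfloor$, so that $|nh-\tau|<h$. If $\tau\le2h$, then $K^h(t,s)=0$ or $nh\ge\tau/2$, and each of the two operators in \eqref{eq:kernel} has norm at most $C\tau^{-r}$. If $\tau>2h$, then $n\ge2$ and $nh\ge\tau/2$. In this case \eqref{eq:smoothing} with $q=1+r$ gives $\|e^{nhA}-e^{\tau A}\|_{L(H_{-r},H)}\le Ch\tau^{-1-r}$, and \eqref{eq:kernel} follows from \eqref{eq:grid}. Finally, \eqref{eq:initial} is clear for $t<h$, and for $t\ge h$ it is the case $r=s=0$ of \eqref{eq:kernel}.
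\end{proof}

\subsection{Strong convergence}

\begin{lemma}
\label{lem:strong}
In the setting of Section~\ref{sec:setting_scheme} we have $\lim_{N\to\infty}\|X_T-Y^N_N\|_{L^2}=0$.
\end{lemma}

\begin{proof}
Let $\alpha=(1-\theta)/4$ and $f(t)=\|X_t-\cY^N_t\|^2_{L^2}$. The function $f$ is bounded, since $Y^N_n\in L^2$ by induction on $n$. Subtract \eqref{eq:volterra} from the mild form of \eqref{eq:SEE} and write
\[
e^{(t-s)A}F(X_s)-K^h(t,s)F(\cY^N_s)=\big(e^{(t-s)A}-K^h(t,s)\big)F(X_s)+K^h(t,s)\big(F(X_s)-F(\cY^N_s)\big),
\]
and likewise for $B$. Lemma~\ref{lem:kernel}, the bound $\min\{1,x\}\le x^\alpha$, \eqref{eq:BDG}, and the Cauchy--Schwarz inequality give
\[
f(t)\le Ch^{2\alpha}t^{-2\alpha}+C\int_0^t(t-s)^{-\theta}\Big[h^{2\alpha}(t-s)^{-2\alpha}\big(1+\|X_s\|_{L^2}^2\big)+f(s)\Big]ds .
\]
Since $\theta+2\alpha<1$, \eqref{eq:gronwall} shows that $f(T)=O(h^{2\alpha})$.
\end{proof}

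\section{Derivative estimates for stochastic Volterra recursions}
\label{sec:derivatives}

This section carries out Steps~1 and~2. Its main result is Proposition~\ref{prop:improved}.

\subsection{Setting}
\label{sec:setting_recursion}

Assume the setting in Section~\ref{sec:setting} with $\dim U<\infty$. (This restriction is removed in Section~\ref{sec:rates}.) Fix $c\ge1$ and $N\in\N$, and put
\[
h=T/N,\qquad \Delta W_k=W_{(k+1)h}-W_{kh},\qquad Z_k(x)=hF(x)+B(x)\Delta W_k,\qquad \kappa_j=h^{1-\theta}j^{-\theta}.
\]
The sequence $(\kappa_j)$ decreases, and $\sum_{j=1}^N\kappa_j\le C$. We call the elements $g=(g_0,\dots,g_N)$ of $\HH=H^{N+1}$ \emph{curves}, and we write
\[
[g]_n=\max_{n\le m\le N}\|g_m\|_H .
\]
A \emph{kernel} is a family of operators $K_{n,k}\in L(H_{-\theta},H)$, $0\le n\le N$, $0\le k<N$, such that $K_{n,k}=0$ for $n\le k$ and
\begin{equation}
\label{eq:admissible}
\|K_{n,k}\|_{L(H_{-r},H)}\le c\,\big((n-k)h\big)^{-r}\qquad\text{for }n>k,\ r\in\{\theta/2,\theta\}.
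\end{equation}
For $y\in H_{-\theta}$ we denote the curve $(K_{n,k}y)_{0\le n\le N}$ by $K_ky$.

Fix a kernel $K$. For $g\in\HH$ and $0\le k\le n\le N$ define
\begin{equation}
\label{eq:recursion}
V^{k,g}_n=g_n+\sum_{m=k}^{n-1}K_{n,m}Z_m(V^{k,g}_m),\qquad u_k(g)=\E\big[\varphi(V^{k,g}_N)\big].
\end{equation}
The function $u_k$ depends only on $g_k,\dots,g_N$. For $n>k$ we have $V^{k,g}_n=V_n^{k+1,\,g+K_kZ_k(g_k)}$, so the independence of the increments gives
\begin{equation}
\label{eq:backward}
u_N(g)=\varphi(g_N),\qquad u_k(g)=\E\big[u_{k+1}\big(g+K_kZ_k(g_k)\big)\big].
\end{equation}
Since $\dim U<\infty$, each map $Z_m$ lies pathwise in $C^4_b(H,H_{-\theta})$, with norm $O(1+\|\Delta W_m\|_U)$. By the chain rule, $g\mapsto V^{k,g}_n$ is pathwise in $C^4_b(\HH,H)$, with norm bounded by a polynomial in the $\|\Delta W_m\|_U$. Hence $u_k\in C^4_b(\HH,\R)$, and we may differentiate under the expectations below. These qualitative bounds depend on $N$ and $U$ and serve no other purpose.

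\subsection{A priori estimates}

\begin{lemma}[Elementary inequalities]
\label{lem:elementary}
In the setting of Section~\ref{sec:setting_recursion} let $0\le k<N$ and $p\ge2$.
\begin{enumerate}[(i)]
\item\label{it:pathwise}
For $n>k$, $a\in H_{-\theta}$, and $y\in H_{-\theta/2}$,
\begin{align*}
\|K_{n,k}(ha)\|_H&\le C\kappa_{n-k}\|a\|_{H_{-\theta}},\\
\|K_{n,k}(ha+y)\|_H&\le C\sqrt{\kappa_{n-k}}\,\big(\|a\|_{H_{-\theta}}+h^{-1/2}\|y\|_{H_{-\theta/2}}\big).
\end{align*}
\item\label{it:sum}
If $a_m$ and $b_m$ are $\cF_{mh}$-measurable, with values in $H_{-\theta}$ and $HS(U,H_{-\theta/2})$, then for $n>k$
\[
\Big\|\sum_{m=k}^{n-1}K_{n,m}(ha_m+b_m\Delta W_m)\Big\|_{L^p}^2\le C\sum_{m=k}^{n-1}\kappa_{n-m}\big(\|a_m\|_{L^p}^2+\|b_m\|_{L^p}^2\big).
\]
\item\label{it:gronwall}
Let $\alpha\in[0,1)$ and $M_1,M_2\ge0$. If real numbers $x_n\ge0$ satisfy $x_n\le M_1(n-k)^{-\alpha}+M_2\sum_{k<m<n}\kappa_{n-m}x_m$ for $k<n\le N$, then $x_n\le CM_1(n-k)^{-\alpha}$, where $C$ may depend on $M_2$.
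\end{enumerate}
\end{lemma}

\begin{proof}
Item~\eqref{it:pathwise} follows from \eqref{eq:admissible}, because $\kappa_j=h(jh)^{-\theta}$ and $\kappa_j\le C\sqrt{\kappa_j}$. For item~\eqref{it:sum}, apply \eqref{eq:BDG} to the noise terms and the Cauchy--Schwarz inequality to the drift terms. For item~\eqref{it:gronwall}, put $f(t)=x_{k+\lceil t/h\rceil}$. If $\lceil t/h\rceil=i>l\ge1$, then $i^{-\alpha}\le h^\alpha t^{-\alpha}$ and $\kappa_{i-l}\le2\int_{(l-1)h}^{lh}(t-s)^{-\theta}ds$. So \eqref{eq:gronwall} applies with $M=M_1h^\alpha$, and we evaluate its conclusion at $t=(n-k)h$.
\end{proof}

\begin{lemma}[Derivatives in mildly singular directions]
\label{lem:apriori}
In the setting of Section~\ref{sec:setting_recursion} let $0\le k<N$ and $1\le j\le4$, and let $\delta_1,\dots,\delta_j\ge0$ have sum $\delta<\frac12$. Let $g,v^1,\dots,v^j\in\HH$ satisfy $\|v^i_n\|_H\le(n-k)^{-\delta_i}$ for all $i$ and all $n>k$. Then
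\begin{equation}
\big|u^{(j)}_{k+1}(g)(v^1,\dots,v^j)\big|\le C\,(N-k)^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V_n=V_n^{k+1,g}$. For nonempty $I\subseteq\{1,\dots,j\}$ let $\partial_I$ be the mixed derivative with respect to $g$ in the directions $v^i$, $i\in I$, and let $\delta_I=\sum_{i\in I}\delta_i$. We show by induction on $|I|$ that
\begin{equation}
\label{eq:variation}
\|\partial_IV_n\|_{L^p}\le C(n-k)^{-\delta_I}\qquad\text{for all }p\ge2,\ n>k .
\end{equation}
For $f\in\{F,B,\varphi\}$ the chain rule reads
\[
\partial_I\big[f(V_m)\big]=\sum_\pi f^{(|\pi|)}(V_m)\big((\partial_JV_m)_{J\in\pi}\big),
\]
where $\pi$ runs over the partitions of $I$. Apply H\"older's inequality and the induction hypothesis to the terms with $\pi\ne\{I\}$; there are none if $|I|=1$. This gives
\begin{equation}
\label{eq:chain}
\big\|\partial_I[f(V_m)]\big\|_{L^p}\le C\|\partial_IV_m\|_{L^p}+C(m-k)^{-\delta_I}.
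\end{equation}
Now apply $\partial_I$ to \eqref{eq:recursion}. The term $\partial_Ig_n$ equals $v^i_n$ if $I=\{i\}$ and vanishes if $|I|>1$. By \eqref{eq:chain} and Lemma~\ref{lem:elementary}\eqref{it:sum}, the numbers $x_n=\|\partial_IV_n\|^2_{L^p}+(n-k)^{-2\delta_I}$ therefore satisfy
\[
x_n\le C(n-k)^{-2\delta_I}+C\sum_{k<m<n}\kappa_{n-m}x_m .
\]
Since $2\delta_I<1$, Lemma~\ref{lem:elementary}\eqref{it:gronwall} proves \eqref{eq:variation}. The assertion follows from \eqref{eq:variation} and \eqref{eq:chain} with $f=\varphi$, $m=N$, and $I=\{1,\dots,j\}$.
\end{proof}

\subsection{Improved estimates for the first two derivatives}

Define the weights
\begin{equation}
\omega_n=h^{1-\theta}(N-n)^{-\vartheta}\quad(0\le n<N),\qquad\omega_N=1 .
\end{equation}
Note that $\sum_{n=0}^N\omega_n\le CN^{\theta-\vartheta}$.

\begin{proposition}[Bounds of $\ell^1$ type]
\label{prop:improved}
In the setting of Section~\ref{sec:setting_recursion} let $0\le k\le N$, $j\in\{1,2\}$, and $g,v^1,\dots,v^j\in\HH$. Then
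\begin{equation}
\big|u_k^{(j)}(g)(v^1,\dots,v^j)\big|\le C\sum_{n=k}^N\omega_n\,(1+\|g_n\|_H)^4\prod_{i=1}^j[v^i]_n .
\end{equation}
\end{proposition}

\begin{proof}
We have $u_k=u_N+\sum_{n=k}^{N-1}(u_n-u_{n+1})$, and $u_N(g)=\varphi(g_N)$ accounts for the summand with $n=N$. It thus suffices to prove, for every $k<N$, that
\begin{equation}
\label{eq:increment}
\big|(u_k-u_{k+1})^{(j)}(g)(v^1,\dots,v^j)\big|\le C\omega_k(1+\|g_k\|_H)^4\prod_{i=1}^j[v^i]_k .
\end{equation}
The function $u_k-u_{k+1}$ depends only on $g_k,\dots,g_N$. By homogeneity we may therefore assume that $[v^i]_k\le1$ for all $i$. Put $\zeta=\zeta(g)=K_kZ_k(g_k)$. By \eqref{eq:backward} and Taylor's formula,
\begin{equation}
\label{eq:taylor}
u_k(g)-u_{k+1}(g)=u'_{k+1}(g)\,\E[\zeta]+\int_0^1(1-\mu)\,\E\big[u''_{k+1}(g+\mu\zeta)(\zeta,\zeta)\big]\,d\mu .
\end{equation}

Let $\partial_i$ be the derivative with respect to $g$ in the direction $v^i$. Let $\mathcal D$ be the list $\zeta,\partial_1\zeta,\partial_2\zeta,\partial_1\partial_2\zeta$, where the last two entries are omitted if $j=1$. Each $z\in\mathcal D$ has the form $K_k(ha+b\Delta W_k)$, with deterministic $a\in H_{-\theta}$ and $b\in HS(U,H_{-\theta/2})$ of norm at most $C(1+\|g_k\|_H)$. Let $R$ be $1$ plus the sum, over $z\in\mathcal D$, of the quantities $\|a\|_{H_{-\theta}}+h^{-1/2}\|b\Delta W_k\|_{H_{-\theta/2}}$. By \eqref{eq:BDG} we have $\E[R^4]\le C(1+\|g_k\|_H)^4$. Since $\vartheta\le\theta$, Lemma~\ref{lem:elementary}\eqref{it:pathwise} gives, for $z\in\mathcal D$ and $n>k$,
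\begin{equation}
\label{eq:sizes}
\begin{split}
\|\E[z_n]\|_H&\le C(1+\|g_k\|_H)\,h^{1-\theta}(n-k)^{-\vartheta},\\
\|z_n\|_H&\le CR\,h^{(1-\theta)/2}(n-k)^{-\vartheta/2}\le CR .
\end{split}
\end{equation}

We now differentiate \eqref{eq:taylor} in the directions $v^1,\dots,v^j$. The first summand produces at most four terms
\[
u^{(l)}_{k+1}(g)\big(\E[z],y^2,\dots,y^l\big),\qquad 1\le l\le3,
\]
where $z\in\mathcal D$ and each $y$ is one of the $v^i$. By \eqref{eq:sizes} and Lemma~\ref{lem:apriori} with exponents $(\vartheta,0,\dots,0)$, each of them is at most $C(1+\|g_k\|_H)\,\omega_k$ in absolute value.

The expression inside the expectation in the second summand produces a bounded number of terms
\[
u^{(l)}_{k+1}(g+\mu\zeta)\big(z,z',y^3,\dots,y^l\big),\qquad 2\le l\le4,
\]
where $z,z'\in\mathcal D$ and each $y$ is either $v^i+\mu\,\partial_i\zeta$ or $\mu\,\partial_1\partial_2\zeta$. By \eqref{eq:sizes} we have $[y]_{k+1}\le CR$. The bound in Lemma~\ref{lem:apriori} is uniform in the base point and in the directions, so it can be applied pathwise. With exponents $(\vartheta/2,\vartheta/2,0,\dots,0)$ it bounds each of these terms by $CR^4h^{1-\theta}(N-k)^{-\vartheta}=CR^4\omega_k$. Taking expectations proves \eqref{eq:increment}.
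\end{proof}

\section{Weak perturbations of stochastic Volterra recursions}

This section carries out Step~3: it estimates the effect on $\E[\varphi(V_N)]$ of changing the kernel and the input curve.

\subsection{Setting}
\label{sec:setting_perturbation}

Assume the setting in Section~\ref{sec:setting_recursion}. Let $\tilde K$ be a second kernel such that the family $(n-k)(\tilde K_{n,k}-K_{n,k})$ is also a kernel. Let $g,\tilde g\in\HH$ satisfy $\|\tilde g_n\|_H\le c$ and $\|\tilde g_n-g_n\|_H\le c/(n+1)$ for all $n$. Define $V_n=V^{0,g}_n$ and
\begin{equation}
\label{eq:recursion2}
\tilde V_n=\tilde g_n+\sum_{m=0}^{n-1}\tilde K_{n,m}Z_m(\tilde V_m),\qquad 0\le n\le N .
\end{equation}

\subsection{A weak perturbation estimate}

\begin{proposition}[Exchange of kernels]
\label{prop:perturbation}
In the setting of Section~\ref{sec:setting_perturbation},
\begin{equation}
\big|\E[\varphi(\tilde V_N)]-\E[\varphi(V_N)]\big|\le C\,N^{-(1+\vartheta-2\theta)} .
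\end{equation}
\end{proposition}

\begin{proof}
For $0\le k\le N$ consider the $\cF_{kh}$-measurable curve
\[
G^k=\tilde g+\sum_{m<k}\tilde K_mZ_m(\tilde V_m).
\]
It satisfies $G^k_k=\tilde V_k$. For $p\ge2$, Lemma~\ref{lem:elementary}\eqref{it:sum} and the bound $\|\tilde V_0\|_H\le c$ give
\[
\|G^k_n\|^2_{L^p}\le C+C\sum_{0<m<n}\kappa_{n-m}\|\tilde V_m\|^2_{L^p}.
\]
Taking $k=n$ and using Lemma~\ref{lem:elementary}\eqref{it:gronwall} with $\alpha=0$, we get $\|\tilde V_n\|_{L^p}\le C$. Hence $\|G^k_n\|_{L^p}\le C$ for all $k$ and $n$.

Since $G^0=\tilde g$ and $u_N(G^N)=\varphi(\tilde V_N)$, we have
\begin{equation}
\label{eq:telescope}
\E[\varphi(\tilde V_N)]-\E[\varphi(V_N)]=u_0(\tilde g)-u_0(g)+\sum_{k=0}^{N-1}e_k,
\qquad e_k=\E\big[u_{k+1}(G^{k+1})-u_k(G^k)\big].
\end{equation}
Fix $k$ and put
\[
Z=Z_k(\tilde V_k),\qquad d=(\tilde K_k-K_k)Z,\qquad z^\lambda=K_kZ+\lambda d\quad(0\le\lambda\le1).
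\]
The conditional expectation of $d$ given $\cF_{kh}$ is $\bar d=h(\tilde K_k-K_k)F(\tilde V_k)$. By \eqref{eq:backward}, the independence of $\Delta W_k$ from $\cF_{kh}$, and two applications of the fundamental theorem of calculus,
\begin{equation}
\label{eq:onestep}
\begin{split}
e_k&=\E\big[u_{k+1}(G^k+z^1)-u_{k+1}(G^k+z^0)\big]\\
&=\E\big[u'_{k+1}(G^k)\,\bar d\,\big]+\int_0^1\!\!\int_0^1\E\big[u''_{k+1}(G^k+\mu z^\lambda)(z^\lambda,d)\big]\,d\mu\,d\lambda .
\end{split}
\end{equation}
Let $R=1+\|F(\tilde V_k)\|_{H_{-\theta}}+h^{-1/2}\|B(\tilde V_k)\Delta W_k\|_{H_{-\theta/2}}$. By \eqref{eq:BDG} we have $\|R\|_{L^6}\le C$. Apply Lemma~\ref{lem:elementary}\eqref{it:pathwise} to the three kernels of Section~\ref{sec:setting_perturbation}. Since $(\kappa_j)$ decreases, we obtain for $n>k$
\[
[\,\bar d\,]_n\le CR\,\frac{\kappa_{n-k}}{n-k},\qquad
[z^\lambda]_n\le CR\sqrt{\kappa_{n-k}}\le CR,\qquad
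[d]_n\le CR\,\frac{\sqrt{\kappa_{n-k}}}{n-k}.
\]
Inserting these bounds and Proposition~\ref{prop:improved} into \eqref{eq:onestep} gives
\[
|e_k|\le C\sum_{n=k+1}^N\omega_n\,\frac{\kappa_{n-k}}{n-k}\,\E\big[(R+\|G^k_n\|_H)^4R^2\big]
\le Ch^{1-\theta}\sum_{n=k+1}^N\frac{\omega_n}{(n-k)^{1+\theta}} .
\]
Because $\theta>0$, it follows that
\begin{equation}
\label{eq:sum}
\sum_{k=0}^{N-1}|e_k|\le Ch^{1-\theta}\sum_{n=0}^N\omega_n\le CN^{-(1+\vartheta-2\theta)} .
\end{equation}

It remains to bound $u_0(\tilde g)-u_0(g)$. Apply Proposition~\ref{prop:improved} on the segment from $g$ to $\tilde g$, using $[\tilde g-g]_n\le c/(n+1)$. Since $x^{-\vartheta}y^{-1}\le x^{-1-\vartheta}+y^{-1-\vartheta}$ for $x,y>0$, and since $\vartheta>0$, we get
\[
|u_0(\tilde g)-u_0(g)|\le\frac C{N+1}+Ch^{1-\theta}\sum_{n=0}^{N-1}\frac1{(N-n)^{\vartheta}(n+1)}\le Ch^{1-\theta}.
\]
As $\vartheta\le\theta$, this bound, \eqref{eq:telescope}, and \eqref{eq:sum} prove the proposition.
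\end{proof}

\section{Weak convergence rates for Euler-type approximations}
\label{sec:rates}

We now apply Proposition~\ref{prop:perturbation} to the schemes and deduce Theorem~\ref{thm:main}. The space $U$ may again be infinite dimensional.

\subsection{Weak convergence for fixed regularity exponents}

\begin{proposition}
\label{prop:rate}
In the setting of Section~\ref{sec:setting_scheme} suppose that $\rho=1+\vartheta-2\theta$ is positive. Then, for all $N\in\N$,
\begin{equation}
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\le C\,N^{-\rho}.
\end{equation}
In particular, if $\theta<\frac12$, the choice $\vartheta=\theta$ gives the rate $1-\theta$.
\end{proposition}

\begin{proof}
We claim that, for all $M\in\N$,
\begin{equation}
\label{eq:dyadic}
\big|\E[\varphi(Y^{M}_{M})]-\E[\varphi(Y^{2M}_{2M})]\big|\le C\,M^{-\rho}.
\end{equation}
Suppose first that $\dim U<\infty$. On the grid with $2M$ steps and mesh $h=T/(2M)$ put
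\[
K_{n,k}=K^h(nh,kh),\qquad\tilde K_{n,k}=K^{2h}(nh,kh),\qquad g_n=S_h^n\xi,\qquad\tilde g_n=S_{2h}^{\lfloor n/2\rfloor}\xi .
\]
Lemma~\ref{lem:kernel} compares $K_{n,k}$ and $\tilde K_{n,k}$ with $e^{(n-k)hA}$, and it compares $g_n$ and $\tilde g_n$ with $e^{nhA}\xi$. By the triangle inequality, the hypotheses of Section~\ref{sec:setting_perturbation} hold with a constant $c$ independent of $M$. The integrands in \eqref{eq:volterra} are constant on each interval $[kh,(k+1)h)$, for both step sizes. Hence $V_n=\cY^{2M}_{nh}$ and $\tilde V_n=\cY^M_{nh}$ solve \eqref{eq:recursion} and \eqref{eq:recursion2}, and Proposition~\ref{prop:perturbation} gives \eqref{eq:dyadic}.

For general $U$, let $P_l$, $l\in\N$, be orthogonal projections of finite rank which converge strongly to $\Id_U$. The scheme with diffusion coefficient $B(\cdot)P_l$ is driven by a Wiener process on $P_lU$. The $C^4_b$-norm of $B(\cdot)P_l$ is at most that of $B$, so \eqref{eq:dyadic} holds for this scheme with a constant independent of $l$. In the norm of $HS(U,H_{-\theta/2})$ we have
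\[
\|B(x)P_l-B(y)\|\le C\|x-y\|_H+\|B(y)(\Id_U-P_l)\| .
\]
For a fixed step size, induction on $n$ in \eqref{eq:scheme} and dominated convergence thus show that the iterates of this scheme converge in $L^2$ to those of the original scheme as $l\to\infty$. Since $\varphi$ is Lipschitz continuous, \eqref{eq:dyadic} follows.

Finally, sum \eqref{eq:dyadic} over $M=N,2N,4N,\dots$. The bounds form a geometric series with sum at most $CN^{-\rho}$, and $\E[\varphi(Y^M_M)]\to\E[\varphi(X_T)]$ by Lemma~\ref{lem:strong}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Replacing $H$ by $H_\iota$ and $A$ by its realization in $H_\iota$, we may assume that $\iota=0$. We may also assume that $\varepsilon<\frac12$. Put
\[
\theta=\gamma+\tfrac\varepsilon3,\qquad\vartheta=\min\big\{\theta,\tfrac12-\tfrac\varepsilon3\big\}.
\]
Then $\gamma<\theta<1$ and $\vartheta\in(0,\frac12)\cap(0,\theta]$, so the setting of Section~\ref{sec:setting_scheme} applies with $S_h=(\Id-hA)^{-1}$. Since $\gamma\le\frac12$, we have $\theta-\vartheta\le\frac{2\varepsilon}3$. Therefore
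\[
\rho=1-\theta-(\theta-\vartheta)\ge1-\gamma-\varepsilon>0,
\]
and Proposition~\ref{prop:rate} gives the assertion.
\end{proof}

\end{document}
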